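# A SHORT PROOF OF MINIMAXITY AND STABILITY FOR GENERALIZED BAYES RIDGE REGRESSION ESTIMATORS

Claude

*Autonomous unpublished manuscript*

Consider the linear model $Y=A\beta+\varepsilon$, with a full rank design and spherically symmetric errors of unknown scale. Maruyama and Strawderman [*Ann. Statist.* **33** (2005) 1753–1770] found ridge estimators of $\beta$ which are minimax, generalized Bayes under normality, and at least as well conditioned as least squares. We give a short proof of their theorem, with no loss in any constant. Minimaxity comes from one linear change of variables, without the Stein identity, the chi-square identity or a derivative of the shrinkage function. The closed form of the estimators comes from the independence of two gamma variables. We also determine exactly which designs admit such estimators.

**1. Introduction.** This paper simplifies the proof of the main result of Maruyama and Strawderman [12], namely their Theorems 4.1 and 4.3 and Corollary 4.4, together with the minimaxity and Bayes results on which these rest. There are three simplifications: (a) the risk calculation is replaced by comparing the shrinkage factor with a Jacobian, (b) the simple Bayes estimator is read off from two gamma means, and (c) one exact stability criterion and one explicit shrinkage matrix replace two sufficient conditions and two families of matrices. No result of [12] is used.

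Ridge regression is due to Hoerl and Kennard [9]. Strawderman [15] obtained adaptive minimax versions, and Casella [5, 6] studied the conflict between minimaxity and a reduced condition number, resolving it for certain designs. Maruyama and Strawderman [12] achieved both goals with generalized Bayes estimators, and their minimaxity result holds under all spherically symmetric errors.

That result extends the condition of Baranchik [1]. Its proof, repeated in [13], applies spherical versions of the Stein and chi-square identities [10] separately to the two terms of the risk difference. Other approaches to spherical symmetry use Stokes' theorem [7], or completeness and sufficiency [8]; see [4] for a survey. All of these first derive a formula for the risk difference, which involves the derivative of the shrinkage function. We instead bound the loss difference pointwise by the rate at which a single linear flow changes the squared length of the error. Differentiating a change of variables is a classical substitute for integration by parts, familiar from Liouville's formula. What we add is a flow adapted to this problem, for which the required inequality is immediate.

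We use the canonical form of [12]. Let $A$ be $N\times p$ of rank $p\ge3$, let $n=N-p\ge1$, and let $\varepsilon$ have density $\sigma^{-N}f(\varepsilon'\varepsilon/\sigma^2)$ with finite second moments. Write $(A'A)^{-1}=PDP'$, where $P$ is orthogonal and $D=\operatorname{diag}(d_1,\dots,d_p)$ with $d_1\ge\dots\ge d_p$. Put $\theta=P'\beta$ and $X=P'(A'A)^{-1}A'Y$. Let $Z\in\mathbb R^n$ be the residual vector in orthonormal coordinates, and let $S=Z'Z$. The density of $(X,Z)$ is

$$\sigma^{-N}|D|^{-1/2}f\big(\{(x-\theta)'D^{-1}(x-\theta)+z'z\}/\sigma^2\big).\tag{1.1}$$

For a fixed real $j$, the loss is $L_j(\delta)=(\delta-\theta)'D^{-j}(\delta-\theta)/\sigma^2$. It is classical that $X$ is minimax with constant risk, so an estimator is minimax precisely when its risk never exceeds that of $X$. The estimators studied are

$$\hat\theta_\phi=(I-tC^{-1})X,\qquad t=t(W)=\frac{\phi(W)}{W},\qquad W=\frac{X'C^{-1}D^{-1}X}{S},\tag{1.2}$$

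where $C=\operatorname{diag}(c_1,\dots,c_p)$ and each $c_i\ge1$.

Section 2 treats minimaxity and the Bayes property, and Section 3 treats the condition number. Section 4 combines them in the main theorem and recovers the statements of [12]. The Appendix, which is not needed for that theorem, shows that one family of designs is a true exception.

**2. Minimaxity and generalized Bayes estimators.** Define

$$q_i=\frac{d_i^{1-j}/c_i}{\max_k\{d_k^{1-j}/c_k\}}\in(0,1],\qquad \tau=\sum_iq_i,\qquad u=\frac{2(\tau-2)}{n+2}.\tag{2.1}$$

The first result is Theorem 2.1 of [12], without its differentiability assumption.

THEOREM 2.1. *If $\phi$ is nondecreasing and $0\le\phi\le u$, then $\hat\theta_\phi$ is minimax under $L_j$ for every density* (1.1).

PROOF. Put $y=D^{-1/2}X/\sigma$, $\mu=D^{-1/2}\theta/\sigma$ and $z=Z/\sigma$. Then $(y,z)$ has density $f(\rho)$, and

$$\rho=|y-\mu|^2+|z|^2,\qquad W=\frac{\sum y_i^2/c_i}{|z|^2}.$$

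For $s\ge1$, stretch the observations and contract the residuals by

$$T_s(y,z)=(s^{q_1}y_1,\dots,s^{q_p}y_p,\ s^{-u/2}z).$$

Let $\Delta=\{L_j(\hat\theta_\phi)-L_j(X)\}/\max_k\{d_k^{1-j}/c_k\}$. Since $t\sum q_iy_i^2/c_i\le\phi(W)|z|^2\le u|z|^2$,

$$\begin{aligned}
\Delta&=t^2\sum q_iy_i^2/c_i-2t\sum q_iy_i(y_i-\mu_i)\\
&\le t\Big\{u|z|^2-2\sum q_iy_i(y_i-\mu_i)\Big\}
=-t\,\frac{\partial}{\partial s}(\rho\circ T_s)\Big|_{s=1}.
\end{aligned}\tag{2.2}$$

Clearly $W\le W\circ T_s\le s^{2+u}W$, while the definition of $u$ gives $\det T_s=s^{\tau-nu/2}=s^{2+u}$. As $\phi$ is nondecreasing, it follows that

$$t\le(t\circ T_s)\det T_s.\tag{2.3}$$

Let $g\ge0$ be continuous with compact support in $[0,\infty)$, and put $G(r)=\int_r^\infty g$. By (2.3) and the change of variables $T_s$,

$$\int t\,G(\rho\circ T_s)\,dy\,dz\le\int t\,G(\rho)\,dy\,dz,$$

with equality at $s=1$. The right derivative of the left side at $s=1$ is therefore nonpositive. Since $G'=-g$, (2.2) gives

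$$\int\Delta\,g(\rho)\,dy\,dz\le0.\tag{2.4}$$

Differentiation under the integral is legitimate. Indeed, $G(\rho\circ T_s)$ is $C^1$ and supported in a fixed compact set for $1\le s\le2$, and $t\le u|z|^2/\sum(y_i^2/c_i)$ is locally integrable because $p\ge3$.

By (2.2), both losses are locally integrable as well. Hence the images of $L_j(\hat\theta_\phi)\,dy\,dz$ and $L_j(X)\,dy\,dz$ under $\rho$ are Radon measures on $[0,\infty)$, and (2.4) says that the first is at most the second. Integrating $f$ against them gives the risk inequality. $\square$

The tail integral $G$ is the device of Berger [2], also used in [10, 12]. The proof explains the constant $u$: it is the value at which the growth of volume under $T_s$ just offsets the fastest possible decay of $1/W$.

Now suppose that the errors are normal, and let $\eta=\sigma^{-2}$. For $\gamma\ge1$ and $b>-1$, the prior of [12] is

$$\theta\mid\lambda,\eta\sim N_p\big(0,\eta^{-1}D(\lambda^{-1}C-I)\big),\qquad
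\pi(\lambda,\eta)\propto\lambda^a(1-\gamma\lambda)^b\eta^e,$$

on $0<\lambda<1/\gamma$, $\eta>0$. As in Theorem 2.3 of [12], we assume

$$\alpha_1=p/2+a+1>0,\qquad\alpha_2=n/2+e-a>0.$$

The ratio $\alpha=\alpha_1/\alpha_2$ can take any positive value.

Given $(\lambda,\eta)$, the vector $X$ is $N_p(0,(\lambda\eta)^{-1}DC)$, and the posterior mean of $\theta$ is $(I-\lambda C^{-1})X$. Thus the generalized Bayes estimator $\hat\theta_{\rm GB}=E(\eta\theta\mid X,S)/E(\eta\mid X,S)$ has the form (1.2) with $t=E(\lambda\eta)/E(\eta)$. These expectations refer to the posterior density, which is proportional to

$$\lambda^{\alpha_1-1}(1-\gamma\lambda)^b\,\eta^{\alpha_1+\alpha_2-1}\exp\{-\eta S(1+\lambda W)/2\}.\tag{2.5}$$

The next lemma uses the same likelihood ratio principle as [12], but needs only a rescaling of $\lambda$.

LEMMA 2.2. *If $b\ge0$, then $\hat\theta_{\rm GB}$ has the following properties:*

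$$\phi\text{ is nondecreasing},\qquad\phi\le\alpha,\qquad0<t\le\frac{\alpha_1}{\gamma(\alpha_1+b+1)}<1.\tag{2.6}$$

PROOF. By the covariance inequality, reweighting a density by a nonincreasing function cannot raise its mean. Integrating out $\eta$ shows that $t(w)$ is the mean of the density proportional to

$$\lambda^{\alpha_1-1}(1-\gamma\lambda)^b\cdot(1+\lambda w)^{-\alpha_1-\alpha_2-1},\qquad0<\lambda<1/\gamma.$$

Removing the last factor leaves a scaled beta density, whose mean is the stated bound on $t$.

With $x=\lambda w$, we see that $\phi(w)$ is the mean of the density proportional to

$$x^{\alpha_1-1}(1+x)^{-\alpha_1-\alpha_2-1}\cdot\big\{(w-\gamma x)^b\,1_{\{\gamma x<w\}}\big\},\qquad x>0.$$

Removing the factor in braces leaves a density with mean $\alpha_1/\alpha_2$, so $\phi\le\alpha$. Finally, lowering $w$ to $w_0<w$ reweights the density by $\{(w_0-\gamma x)/(w-\gamma x)\}^b1_{\{\gamma x<w_0\}}$, which is nonincreasing. Hence $\phi(w_0)\le\phi(w)$. $\square$

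2.1. *The simple estimators.* The closed form below was obtained in [12] from a transformation formula for beta-type integrals. Maruyama [11] uses the same formula to factor the marginal density. The classical beta–gamma substitution shows that the posterior itself factors.

LEMMA 2.3. *If $b=\alpha_2-1$, then* (2.6) *holds and $\hat\theta_{\rm GB}$ equals*

$$\hat\theta_{\rm SB}=\Big(I-\frac{\alpha}{\gamma(\alpha+1)+W}\,C^{-1}\Big)X.$$

PROOF. Put $\eta_1=\gamma\lambda\eta$ and $\eta_2=(1-\gamma\lambda)\eta$, so that $d\eta_1\,d\eta_2=\gamma\eta\,d\lambda\,d\eta$. By (2.5), $\eta_1$ and $\eta_2$ are independent gamma variables with shapes $\alpha_1,\alpha_2$ and rates $(1+W/\gamma)S/2$, $S/2$. Therefore

$$t=\frac{E\eta_1}{\gamma(E\eta_1+E\eta_2)}=\frac{\alpha}{\gamma(\alpha+1)+W},$$

and (2.6) is evident from this formula. $\square$

By Theorem 2.1, the estimators of both lemmas are minimax whenever $\alpha\le u$. This proves Theorem 2.3 and Corollary 2.4 of [12].

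**3. An exact criterion for numerical stability.** In the original coordinates, (1.2) becomes

$$P\hat\theta_\phi=P\operatorname{diag}\{d_i(1-t/c_i)\}P'A'Y.$$

As in Section 3 of [12], we restrict attention to $0\le t<1$. The matrix applied to $A'Y$ then has condition number

$$\kappa(t)=\frac{\max_id_i(1-t/c_i)}{\min_kd_k(1-t/c_k)},$$

and least squares has $\kappa(0)=d_1/d_p$. We call $\hat\theta_\phi$ *stable* if $0\le t(w)<1$ and $\kappa(t(w))\le\kappa(0)$ for all $w>0$. This is the property called "condition number decreasing" in [12]. If the last inequality is always strict, we call the estimator *strictly stable*.

For $c_i\ge c_k$ define $v_{ik}$, and then $v$, by

$$v_{ik}=\frac{c_ic_k(d_1d_k-d_id_p)}{c_id_1d_k-c_kd_id_p},\qquad v=\min_{c_i>c_k}v_{ik},\tag{3.1}$$

reading $0/0$ and an empty minimum as $+\infty$. Call a pair $(i,k)$ *extreme* if $d_i=d_1$ and $d_k=d_p$.

LEMMA 3.1. *For $0\le t<1$, we have $\kappa(t)\le\kappa(0)$ if and only if $t\le v$. Further, $v>0$ if and only if $c_i\le c_k$ for all extreme pairs. If $c_i<c_k$ for all extreme pairs, then $\kappa(t)<\kappa(0)$ for $0<t<\min(1,v)$.*

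PROOF. The inequality $\kappa(t)\le\kappa(0)$ says that, for all $i$ and $k$,

$$d_id_p(1-t/c_i)\le d_1d_k(1-t/c_k).\tag{3.2}$$

Always $d_id_p\le d_1d_k$, with equality exactly for extreme pairs. If $c_i\le c_k$, then (3.2) is automatic, and for $t>0$ it is strict unless the pair is extreme and $c_i=c_k$. If $c_i>c_k$, then (3.2) rearranges to $t\le v_{ik}$, and $v_{ik}\ge0$ vanishes exactly for extreme pairs. All three assertions follow. $\square$

**4. Estimators which are both minimax and stable.** We can now prove the main theorem, for an arbitrary matrix $C$.

THEOREM 4.1. *Let $u$ and $v$ be given by* (2.1) *and* (3.1).

(i) *Suppose that $\phi$ is nondecreasing and $0\le\phi\le u$, and that $t(w)\le v$ and $t(w)<1$ for all $w>0$. Then $\hat\theta_\phi$ is stable, and is minimax under $L_j$ for every density* (1.1).

(ii) *Suppose $0<\alpha\le u$ and $v>0$. If $b\ge0$ or $b=\alpha_2-1$, the same conclusions hold for the normal theory generalized Bayes estimator $\hat\theta_{\rm GB}$, provided $\gamma\ge1$ satisfies*

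$$\gamma\ge\frac{\alpha_1}{(\alpha_1+b+1)v}.$$

*For $\hat\theta_{\rm SB}$ this reads $\gamma\ge\alpha/\{(\alpha+1)v\}$.*

(iii) *A matrix $C$ with $u>0$ and $v>0$ exists for every design except those satisfying*

$$d_2=\dots=d_p\quad\text{and}\quad(p-1)(d_p/d_1)^{1-j}\le1,\tag{4.1}$$

*for which there is none. If $d_1>d_p$ and* (4.1) *fails, $C$ can be chosen so that the estimators $\hat\theta_{\rm SB}$ in* (ii) *are strictly stable.*

PROOF. Part (i) combines Theorem 2.1 and Lemma 3.1, and (ii) follows from (i) and (2.6).

For (iii), if $d_1=d_p$, then $C=I$ gives $\tau=p$ and $v=\infty$. Otherwise, let $m$ be the multiplicity of $d_p$, let $0<h<h_0=\min\{1,(d_p/d_1)^{1-j}\}$, and take

$$C\propto\operatorname{diag}\big(d_1^{1-j},\dots,d_{p-m}^{1-j},\ d_p^{1-j}/h,\dots,d_p^{1-j}/h\big),\tag{4.2}$$

scaled so that $\min c_i=1$. Then $c_i<c_k$ for every extreme pair, so $v>0$. The estimators $\hat\theta_{\rm SB}$ in (ii) have $0<t(w)<\min(1,v)$, so they are strictly stable.

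Also $\tau=p-m+mh$, which exceeds $2$ if $m\le p-2$. If $m=p-1$ and (4.1) fails, then $(p-1)h_0>1$, and $\tau>2$ for $h$ near $h_0$. In either case $u>0$.

Conversely, suppose that (4.1) holds and $v>0$. Every pair $(1,k)$ with $k\ge2$ is extreme, so $c_1\le c_k$ and $q_k\le q_1/(p-1)$. Hence

$$q_1=1\quad\text{and}\quad\tau\le2,\tag{4.3}$$

that is, $u\le0$. $\square$

The statements in [12] concern two particular families of matrices, and they follow by substitution.

COROLLARY 4.2. *Parts* (i) *and* (ii) *of Theorem 4.1 hold with $(u,v)$ replaced by $(u_+,v_+)$ in case* (a), *and by $(u_-,v_-)$ in case* (b).

(a) *$c_i=(d_1/d_i)^{j-1+\nu}$ with $\nu\ge\max(0,1-j)$, and*

$$u_+=\frac2{n+2}\Big\{\sum_{i=1}^p(d_i/d_1)^\nu-2\Big\},\qquad v_+=\min_{i>k}v_{ik}.$$

(b) *$c_i=(d_i/d_{p-1})^{1-j-\nu}$ for $i<p$, with $0\le\nu\le1-j$ and $c_p>c_1$, and*

$$u_-=\frac2{n+2}\Big\{\sum_{i=1}^{p-1}(d_i/d_1)^\nu+\frac{c_1}{c_p}\Big(\frac{d_p}{d_1}\Big)^{1-j}-2\Big\},\qquad v_-=\min(v_{1,p-1},v_{p,p-1}).$$

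PROOF. The positive terms in braces are the $q_i$, so $u_\pm=u$. In (a), $c_i>c_k$ forces $i>k$, so $v_+\le v$. In (b), $d_i(1-t/c_i)$ is nonincreasing in $i\le p-1$, so (3.2) need only be checked for $i\in\{1,p\}$ and $k\in\{p-1,p\}$. It is automatic for $k=p$, and for $k=p-1$ it follows from $t\le v_-$. $\square$

The exponents in Theorems 4.1 and 4.3 of [12] lie in the ranges (a) and (b), respectively, and are further restricted there so that $u_\pm>0$. Corollary 4.2 therefore contains both theorems and Corollary 4.4 of [12], with the same constants. When $m=1$ and $j<1$, the matrix (4.2) is the member $\nu=0$ of family (b). Theorem 4.1(iii) shows that this one choice, adjusted for ties, suffices for every $j$.

The informal assertion in [12] that every full rank design is covered needs one correction. Under (4.1), for example when $j=0$ and $D=\operatorname{diag}(2,1,1)$, their Theorem 4.3 has $v_-=0$ and yields only least squares. The next result shows that no sharper risk bound would help.

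PROPOSITION 4.3. *Suppose that* (4.1) *holds and the errors are normal. Let $\phi\ge0$ be nondecreasing, bounded and not identically zero. Then there is no $C$ for which $\hat\theta_\phi$ is both stable and minimax.*

The proof is in the Appendix. Obstructions of this kind go back to Casella [5, 6], and examining the risk at distant means is the method of tail minimaxity [3].

**Appendix.** PROOF OF PROPOSITION 4.3. Suppose that $\hat\theta_\phi$ is stable. Since $t(w)>0$ for some $w$, Lemma 3.1 gives $v>0$, and so (4.3) holds.

Use the notation of the proof of Theorem 2.1, with $\sigma=1$ and $\mu=(r,0,\dots,0)'$. Write $y=\mu+\zeta$, where $\zeta$ is standard normal and independent of $S\sim\chi_n^2$. Let $\phi_\infty=\sup\phi$ and $K=nc_1\phi_\infty>0$.

As $r\to\infty$, we have $r^2t\to c_1\phi_\infty S$ almost surely. On the event $|\zeta_1|\le r/2$, we have $r^2t\le4c_1\phi_\infty S$ and $|y_1|\le3r/2$. The complementary event has exponentially small probability, and $t<1$ there. Dominated convergence therefore gives

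$$rE[ty_1]\to K,\qquad r^2E[ty_k^2]\to K\quad(k\ge2),\qquad r^2E[t^2y_1^2/c_1]\to(n+2)\phi_\infty K.$$

Put $H(r)=E[ty_1]$. Differentiating the normal density gives $H'(r)=E[ty_1(y_1-r)]$. Apply the mean value theorem to $x\mapsto H(1/x)$, extended by $0$ at $x=0$. It provides a sequence $r\to\infty$ along which $-r^2H'(r)\to K$. By the first line of (2.2),

$$E\Delta\ge E[t^2y_1^2/c_1]-2H'(r)-2\sum_{k\ge2}q_kE[ty_k^2].$$

Along this sequence, then,

$$\liminf r^2E\Delta\ge K\{(n+2)\phi_\infty-2(\tau-2)\}>0.$$

Hence $\hat\theta_\phi$ is not minimax. $\square$
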